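\documentclass[a4paper,twoside,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ev}{\operatorname{ev}}

\title[Semiprojectivity in finite codimension]{A short proof that semiprojectivity passes to subalgebras of finite codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Enders' theorem that a $C^*$-subalgebra of finite codimension in a semiprojective $C^*$-algebra is semiprojective.
The semiprojectivity of dimension-drop algebras and of one-dimensional non-commutative CW-complexes, on which the original proof depends, is not assumed and comes out as a consequence.
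\end{abstract}

\maketitle

\section{Introduction}

Semiprojective $C^*$-algebras were introduced by Blackadar (\cite{Bla85}) as the non-commutative counterparts of absolute neighborhood retracts.
They are useful because approximate representations of them can be perturbed to exact ones, but few constructions are known to preserve the class.
One such construction was found by Enders (\cite{End17}), who showed that semiprojectivity is inherited by subalgebras of finite codimension, and hence by pullbacks over finite-dimensional algebras.

Enders' argument reduces the theorem to a family of special cases, one for each inclusion $G\subseteq F$ of finite-dimensional $C^*$-algebras.
For these it appeals to the theorem of Eilers, Loring and Pedersen that one-dimensional non-commutative CW-complexes (1-NCCWs) are semiprojective (\cite[Theorem 6.2.2]{ELP98}).
A variant sketched in a remark of \cite{End17} appeals instead to Loring's theorem on dimension-drop algebras (\cite{Lor96}).
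Either way, a substantial instance of the result has to be known in advance.

In this paper we prove the full result (Theorem \ref{main}) without either of these theorems.
The new step is to induct on the codimension, so that only \emph{maximal} subalgebras have to be considered.
This leaves just two kinds of inclusions $G\subseteq F$.
One is handled by lifting a single unitary, the other by lifting a single projection.
Apart from basic facts, we quote only the projectivity of cones over finite-dimensional algebras and the description of the $C^*$-algebra generated by two projections.

The idea of extending a lifting problem by multipliers of a hereditary subalgebra is taken from \cite{End17} (see also \cite[Section 3.1]{End16}).
We put it in a form, Proposition \ref{transfer}, which needs no pushouts, no reduction to essential ideals and no limits of multiplier or corona algebras.
It is used twice, first for the special cases and then for the general one.
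Lemma \ref{Urysohn} is due to Eilers, Loring and Pedersen, and the ideal in Lemma \ref{maximal} is the one found by Katsura for \cite{End17}; we prove both lemmas in full.
Our two special cases also have precedents.
Graphs have been treated by identifying two vertices at a time (see \cite{Lor96} and \cite[Theorem 5.1]{LS}), and Loring showed that Cuntz's algebra $q\mathbb{C}$ is semiprojective by lifting one projection (\cite{Lor08}).

\section{Maximal subalgebras of finite codimension}\label{sec maximal}

This section provides a model for a maximal subalgebra of finite codimension.
Throughout, homomorphisms are $^*$-homomorphisms, subalgebras are $C^*$-subalgebras, and ideals are closed and two-sided unless stated otherwise.

Let $F$ be a finite-dimensional $C^*$-algebra and $G\subseteq F$ a subalgebra containing the unit.
In the notation of \cite{ELP98} and \cite{End17}, put
\begin{align*}
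CF&=\{f\in\mathcal{C}([0,1],F): f(0)=0\},\\
C_1F&=\{f\in\mathcal{C}([0,1],F): f(0)\in\mathbb{C}1\},\\
C_1(F|G)&=\{f\in C_1F: f(1)\in G\}.
\end{align*}
We identify elements of $F$ with constant functions and write $t$ for the function $t\mapsto t1$.
The cone $CF$ is \emph{projective}: every homomorphism from $CF$ to a quotient $D/J$ lifts to a homomorphism into $D$ (\cite[Theorems 10.1.11 and 10.2.1]{Lor97}).

Recall that a positive element $w$ of a $C^*$-algebra $I$ is \emph{strictly positive} if no state of $I$ vanishes on it, or equivalently if $wIw$ is dense in $I$.
Every separable $C^*$-algebra has such an element.

\begin{lemma}[{cf.\ \cite[2.3.3]{ELP98}}]\label{Urysohn}
Let $A$ be unital and separable, and let $p\colon A\to F$ be a surjection onto a non-zero finite-dimensional $C^*$-algebra, with kernel $I$.
There is a unital homomorphism $\alpha\colon C_1F\to A$ such that $p\circ\alpha=\ev_1$ and $\alpha(1-t)$ is strictly positive in $I$.
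\end{lemma}

\begin{proof}
Lift $\ev_1\colon CF\to F$ to $\lambda\colon CF\to A$ and put $g=\lambda(t)$.
Since $F$ consists of multipliers of $CF$, the map $\lambda^{**}$ restricts to a homomorphism $\pi\colon F\to A^{**}$ with $\pi(x)\lambda(f)=\lambda(xf)$.
Choose a strictly positive contraction $w\in I$ and average over the unitary group of $F$ with respect to normalized Haar measure:
\[c=\int y_uwy_u^*\,du\in I,\qquad\text{where } y_u=\lambda(t^{1/2}u).\]
As $y_uy_u^*=g$, we have $0\leq c\leq g$.
For a unitary $v\in F$, invariance of the measure gives
\[\pi(v)c=\int y_{vu}wy_u^*\,du=\int y_uwy_{v^*u}^*\,du=c\,\pi(v),\]
and this element lies in $I$.
So $h=g-c$ is a positive contraction which commutes with $\pi(F)$ and satisfies $h\pi(1)=h$.
The homomorphism $f\otimes x\mapsto f(h)\pi(x)$ on $CF=\mathcal{C}_0(0,1]\otimes F$ sends each generator $tx$ to $\lambda(tx)-c\,\pi(x)$, which is a lift of $x$ in $A$.
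Its unital extension is therefore a homomorphism $\alpha\colon C_1F\to A$ with $p\circ\alpha=\ev_1$ and $\alpha(1-t)=(1-g)+c$.

Suppose a state of $I$ vanishes on $(1-g)+c$, and extend it to a state $\omega$ of $A$.
Then $\omega(1-g)=\omega(c)=0$.
The non-negative continuous function $u\mapsto\omega(y_uwy_u^*)$ thus has integral zero, so it vanishes at $u=1$.
Since $(1-g^{1/2})^2\leq 1-g$, the Cauchy--Schwarz inequality gives $\omega(w)=\omega(g^{1/2}wg^{1/2})=0$, a contradiction.
\end{proof}

We call an inclusion $G\subseteq F$ \emph{elementary} if it has one of the following forms, with $r,s\geq1$:
\begin{enumerate}
\item[(a)] $F=M_r\oplus M_r$ and $G=\{(x,x):x\in M_r\}$;
\item[(b)] $F=M_{r+s}$ and $G=M_r\oplus M_s$, the block diagonal matrices.
\end{enumerate}

\begin{lemma}\label{maximal}
Let $A$ be unital and let $B$ be a maximal proper subalgebra which contains the unit and has finite codimension.
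Then $B=p^{-1}(G)$ for some elementary inclusion $G\subseteq F$ and some surjection $p\colon A\to F$.
\end{lemma}

\begin{proof}
The set $I=\{x\in A:xA\subseteq B\}$ is a closed right ideal of $A$.
It lies in $B$ and contains every ideal of $A$ that lies in $B$.
It is also the kernel of the action of $B$ by left multiplication on the finite-dimensional space $A/B$.
Hence it has finite codimension and is an ideal of $B$.
In particular it is self-adjoint, and so it is an ideal of $A$.
Put $F=A/I$ and $G=B/I$.
Then $G$ is maximal in $F$ and contains no non-zero ideal of $F$.

If $F$ is a matrix algebra, then by the bicommutant theorem $G$ commutes with a projection $z\neq0,1$.
Maximality gives $G=zFz+(1-z)F(1-z)$, which is case (b).

Otherwise $F=F_1\oplus F_2$ with $F_1=M_r$ and $F_2\neq0$.
Neither summand lies in $G$, so $G+F_1=G+F_2=F$ by maximality.
The set $G\cap F_1$ is an ideal of $G$ annihilated by $F_2$.
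It is thus an ideal of $F$ and must be zero, and likewise $G\cap F_2=0$.
Both coordinate maps $G\to F_i$ are therefore isomorphisms, which is case (a).
\end{proof}

\section{The permanence result for semiprojectivity}\label{sec main}

We begin with the definition and the standard facts that will be used.

\begin{definition}[\cite{Bla85}]
A separable $C^*$-algebra $B$ is semiprojective if, whenever $N_1\subseteq N_2\subseteq\cdots$ are ideals in a $C^*$-algebra $C$ and $N=\overline{\bigcup_nN_n}$, each homomorphism $\varphi\colon B\to C/N$ lifts to a homomorphism $B\to C/N_n$ for some $n$.
\end{definition}

Finite-dimensional $C^*$-algebras are semiprojective, and $B$ is semiprojective if and only if the algebra $B^+$ obtained by adjoining a unit is (\cite{Bla85}, \cite[Chapter 14]{Lor97}).

By a \emph{tower} over $B$ we mean a surjection $\rho\colon D\to B$ together with an increasing sequence of ideals $J_n$ of $D$ whose union is a dense subset of $\ker\rho$.
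The tower \emph{splits} if one of the induced maps $D/J_n\to B$ has a section, that is, a homomorphism which is a right inverse.
A separable algebra $B$ is semiprojective if and only if every tower over it splits.
Indeed, given $\varphi$ as in the definition, take $D=\{(c,b)\in C\oplus B:c+N=\varphi(b)\}$ and $J_n=N_n\oplus0$.
When proving that a tower splits we may always replace $D$ by some $D/J_n$, and we call this \emph{passing to a later stage}.

The plan is as follows.
Given a tower over a subalgebra $B\subseteq A$, we build a tower over $A$ whose part above $B$ maps back to the given one.
A section for $A$ then restricts to a section for $B$.
The next proposition says that this can be done once a suitable model $B_0$ of $B$ is known to be semiprojective.

\begin{proposition}\label{transfer}
Let $I\subseteq B\subseteq A$ be $C^*$-algebras with $I$ an ideal of $A$.
Let $\alpha\colon A_0\to A$ be a homomorphism and put $I_0=\alpha^{-1}(I)$ and $B_0=\alpha^{-1}(B)$.
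Assume that $A=I+\alpha(A_0)$ and that $\alpha(I_0)$ contains a strictly positive element of $I$.
If $A$ and $B_0$ are semiprojective, then so is $B$.
\end{proposition}

\begin{proof}
Let $\rho\colon D\to B$ be a tower with ideals $J_n$.
After passing to a later stage, there is a homomorphism $\beta\colon B_0\to D$ with $\rho\circ\beta=\alpha|_{B_0}$.
Let $K$ be the hereditary subalgebra of $D$ generated by $\beta(I_0)$.
The assumption on $\alpha(I_0)$ gives $\rho(K)=I$.

The map $\beta\colon I_0\to K$ is non-degenerate, so it extends to the multiplier algebras.
Composing with $A_0\to\mathcal{M}(I_0)$ yields a homomorphism $\mu\colon A_0\to\mathcal{M}(K)$ with $\mu(a)\beta(x)=\beta(ax)$ for $a\in A_0$ and $x\in I_0$.
For $a\in A_0$, $b\in B_0$ and $k\in K$ we have
\begin{equation}\label{action}
\rho(\mu(a)k)=\alpha(a)\rho(k)\qquad\text{and}\qquad\mu(b)k=\beta(b)k,
\end{equation}
since both identities hold for $k\in\beta(I_0)K$, and such elements span a dense subspace of $K$.

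Define homomorphisms from $K$ and $A_0$ into $\mathcal{M}(K)\oplus A$ by
\[\iota(k)=(k,\rho(k)),\qquad\gamma(a)=(\mu(a),\alpha(a)).\]
Then $\gamma=\iota\circ\beta$ on $I_0$, and $\gamma(a)\iota(k)=\iota(\mu(a)k)$ by \eqref{action}.
Hence
\[E=\iota(K)+\gamma(A_0)\]
is a $C^*$-algebra containing $\iota(K)$ as an ideal.
Let $\sigma\colon E\to A$ be the second coordinate map, so that $\sigma(\iota(k)+\gamma(a))=\rho(k)+\alpha(a)$.
Since $\rho(K)=I$, this map is surjective and
\[\sigma^{-1}(B)=\iota(K)+\gamma(B_0),\qquad\sigma^{-1}(I)=\iota(K)+\gamma(I_0)=\iota(K).\]
In particular $\ker\sigma=\iota(K\cap\ker\rho)$.
The sets $L_n=\iota(K\cap J_n)=(K\cap J_n)\oplus0$ are ideals of $E$.
Their union is dense in $\ker\sigma$, because the embeddings $K/(K\cap J_n)\to D/J_n$ are isometric.
Thus $\sigma$ is a tower over $A$, and for some $n$ there is a section $\theta\colon A\to E/L_n$.
Being a section, $\theta$ maps $B$ into $\sigma^{-1}(B)/L_n$.

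To return to $D$, define
\[\tau\colon\sigma^{-1}(B)\to D,\qquad\tau(\iota(k)+\gamma(b))=k+\beta(b).\]
This is well defined: if $\iota(k)+\gamma(b)=0$, then $\alpha(b)=-\rho(k)\in I$, so $b\in I_0$ and $\iota(k+\beta(b))=0$, whence $k+\beta(b)=0$.
By the second identity in \eqref{action}, $\tau$ is a homomorphism.
It satisfies $\rho\circ\tau=\sigma$ and $\tau(L_n)\subseteq J_n$.
So $\theta|_B$, followed by the induced map $\sigma^{-1}(B)/L_n\to D/J_n$, is a section of $D/J_n\to B$.
\end{proof}

We now treat the two models.
For this we need the following classical fact (\cite{RS89}): the algebra of continuous functions $[0,1]\to M_2$ which are diagonal at both endpoints is the universal unital $C^*$-algebra generated by two projections, and one of the two generators can be taken to be the constant function $e_{11}$.

\begin{lemma}\label{models}
If $G\subseteq F$ is elementary, then $C_1(F|G)$ is semiprojective.
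\end{lemma}

\begin{proof}
We first show that
\[Z=\{f\in\mathcal{C}([0,1],F):f(0),f(1)\in G\}\]
is semiprojective.
Let $v_1,\dots,v_m$ be the matrix units in the first columns of the simple summands of $G$, and let $e\in G$ be the sum of the upper left matrix units of these summands.
Then $v_ie=v_i$ and $\sum_iv_iv_i^*=1$.
The corner $eZe$ is as follows.
\begin{enumerate}
\item[(a)] Here $eGe=\mathbb{C}e$, and $eZe$ consists of the pairs of scalar functions on $[0,1]$ which agree at both endpoints. So $eZe\cong\mathcal{C}(S^1)$ is the universal unital $C^*$-algebra generated by a unitary.
\item[(b)] Here $eGe=\mathbb{C}^2$ is the diagonal of $eFe=M_2$. By the fact just quoted, $eZe$ is the universal unital $C^*$-algebra generated by the projection $e_{11}\in eGe$ and one further projection.
\end{enumerate}

Let $\rho\colon D\to Z$ be a tower.
After passing to a later stage, the inclusion $G\subseteq Z$ lifts to a homomorphism $\varphi\colon G\to D$.
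Lift the unitary in (a), or the further projection in (b), to any element of $\varphi(e)D\varphi(e)$, self-adjoint in case (b).
At a sufficiently late stage this element is almost a unitary, respectively almost a projection, of the corner.
Functional calculus corrects it to an exact one without changing its image in $eZe$.
We obtain a section $\psi\colon eZe\to\varphi(e)D\varphi(e)$ which agrees with $\varphi$ on $eGe$.
Put
\[\Psi(z)=\sum_{i,j}\varphi(v_i)\,\psi(v_i^*zv_j)\,\varphi(v_j)^*\qquad(z\in Z).\]
Since $\varphi(v_j^*v_l)=\psi(v_j^*v_l)$ and $\sum_jv_jv_j^*=1$, the map $\Psi$ is a homomorphism with $\rho(\Psi(z))=z$.
So $Z$ is semiprojective.

Now let $T=\{f\in Z:f(0)=0\}$.
We apply Proposition \ref{transfer} with $A=Z$, with $I=B=T$, and with $\alpha$ the inclusion of $A_0=\mathcal{C}([0,1],G)$.
We have $Z=T+A_0$, and the algebra $I_0=B_0=CG$ is projective and contains the strictly positive element $t$ of $T$.
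Hence $T$ is semiprojective, and so is $T^+\cong C_1(F|G)$.
\end{proof}

\begin{theorem}[Enders]\label{main}
Let $A$ be a semiprojective $C^*$-algebra and $B\subseteq A$ a $C^*$-subalgebra of finite codimension. Then $B$ is semiprojective.
\end{theorem}

\begin{proof}
Replacing $B\subseteq A$ by $B^+\subseteq A^+$, we may assume that $A$ is unital and $1\in B$.
As the codimension is finite, there is a finite chain of subalgebras from $A$ down to $B$, each maximal in the previous one.
By induction along this chain we may assume that $B$ is a maximal proper subalgebra of $A$.

Lemma \ref{maximal} gives an elementary inclusion $G\subseteq F$ and a surjection $p\colon A\to F$ with $B=p^{-1}(G)$.
Let $I=\ker p$ and choose $\alpha\colon C_1F\to A$ as in Lemma \ref{Urysohn}.
Since $p\circ\alpha=\ev_1$, we have $A=I+\alpha(C_1F)$ and $\alpha^{-1}(B)=C_1(F|G)$.
The latter algebra is semiprojective by Lemma \ref{models}, and $\alpha(1-t)$ is strictly positive in $I$.
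By Proposition \ref{transfer}, $B$ is semiprojective.
\end{proof}

The theorem applies in particular to every subalgebra that contains an ideal of finite codimension, which is the form of the main theorem in \cite{End17}.
The remaining consequences use that finite direct sums of unital semiprojective algebras, and matrix algebras over them, are semiprojective (\cite{Bla85}, \cite[Chapter 14]{Lor97}).

\begin{corollary}[\cite{End17}]\label{pullback}
Let $A_1$ and $A_2$ be semiprojective, and let $A_1\to F$ and $A_2\to F$ be homomorphisms to a finite-dimensional $C^*$-algebra. Then the pullback $A_1\oplus_FA_2$ is semiprojective.
\end{corollary}

\begin{proof}
It has finite codimension in $A_1^+\oplus A_2^+$.
\end{proof}

\begin{corollary}[\cite{Lor96}, \cite{ELP98}]\label{nccw}
All 1-NCCWs, and in particular all dimension-drop algebras, are semiprojective.
\end{corollary}

\begin{proof}
A 1-NCCW is by definition a pullback $\mathcal{C}([0,1],F)\oplus_{F\oplus F}H$ with $F$ and $H$ finite-dimensional.
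The algebra $\mathcal{C}[0,1]$ is the unitization of a cone, so $\mathcal{C}([0,1],F)$ is semiprojective and Corollary \ref{pullback} applies.
\end{proof}

\begin{remark}
The dimension-drop algebras illustrate why the induction helps.
To reduce the fibre of $\mathcal{C}([0,1],M_n)$ at an endpoint to the scalars, the proof can follow the chain
\[M_n\supset M_{n-1}\oplus\mathbb{C}\supset\dots\supset\mathbb{C}^n\supset\mathbb{C}^{n-1}\supset\dots\supset\mathbb{C}.\]
The first $n-1$ steps are of type (b) and the last $n-1$ are of type (a).
The inclusion $\mathbb{C}\subseteq M_n$, which is the subject of \cite{Lor96}, never has to be handled in one step.
\end{remark}

\begin{thebibliography}{ELP98}

\bibitem[Bla85]{Bla85}
B.~Blackadar, \emph{Shape theory for $C^*$-algebras}, Math. Scand. \textbf{56} (1985), 249--275.

\bibitem[ELP98]{ELP98}
S.~Eilers, T.~A. Loring and G.~K. Pedersen, \emph{Stability of anticommutation relations: an application of noncommutative CW complexes}, J. Reine Angew. Math. \textbf{499} (1998), 101--143.

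\bibitem[End16]{End16}
D.~Enders, \emph{A characterization of semiprojectivity for subhomogeneous $C^*$-algebras}, Doc. Math. \textbf{21} (2016), 987--1049; arXiv:1408.2667.

\bibitem[End17]{End17}
D.~Enders, \emph{Subalgebras of finite codimension in semiprojective $C^*$-algebras}, Proc. Amer. Math. Soc. \textbf{145} (2017), 4795--4805. We refer to the version arXiv:1405.2750.

\bibitem[Lor96]{Lor96}
T.~A. Loring, \emph{Stable relations II: corona semiprojectivity and dimension-drop $C^*$-algebras}, Pacific J. Math. \textbf{172} (1996), 461--475.

\bibitem[Lor97]{Lor97}
T.~A. Loring, \emph{Lifting solutions to perturbing problems in $C^*$-algebras}, Fields Institute Monographs 8, Amer. Math. Soc., Providence, RI, 1997.

\bibitem[Lor08]{Lor08}
T.~A. Loring, \emph{A projective $C^*$-algebra related to $K$-theory}, J. Funct. Anal. \textbf{254} (2008), 3079--3092; arXiv:0705.4341.

\bibitem[LS10]{LS}
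T.~A. Loring and A.~P.~W. S{\o}rensen, \emph{Almost commuting self-adjoint matrices: the real and self-dual cases}, arXiv:1012.3494.

\bibitem[RS89]{RS89}
I.~Raeburn and A.~M. Sinclair, \emph{The $C^*$-algebra generated by two projections}, Math. Scand. \textbf{65} (1989), 278--290.

\end{thebibliography}

\end{document}
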